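\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\dd}{\mathfrak d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\II}{\mathrm{II}}

\title[Uryson width of mean convex three-manifolds]{A short proof of the Uryson width bound for mean convex three-manifolds with non-negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang and Zhu showed that a complete three-manifold with non-negative Ricci curvature and boundary mean curvature at least $1$ carries a Morse function whose level sets have components of diameter less than $117$. We give a short proof, with the constant $48$. After a conformal change of the metric, the argument uses a single area minimization.
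\end{abstract}

\maketitle

\section{Introduction}

Gromov \cite{Gro19} predicted that uniformly mean convex domains are thin in two directions.

\begin{conjecture}[Gromov]
Every smooth domain $X\subset\mb R^n$ with $H_{\partial X}\geq n-1$ can be mapped continuously onto an $(n-2)$-dimensional subset of itself so that no point moves farther than a constant $c_n$.
\end{conjecture}

Such a map would bound the \emph{Uryson $(n-2)$-width} of $X$. Here a space has $k$-width at most $w$ if it admits a continuous map to a $k$-dimensional polyhedron with fibers of diameter at most $w$. In dimension three, Wang--Zhu \cite{WZ} obtained the width bound for all manifolds of non-negative Ricci curvature. We reprove their theorem in the following form.

\begin{theorem}\label{thm:main}
Let $(M^3,g)$ be a complete connected Riemannian manifold with non-empty boundary, possibly non-compact or non-orientable. If $\Ric\geq0$ and $H_{\partial M}\geq1$, then $M$ carries a smooth Morse function $f$ such that
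\[ \dist_M(x,y)<48 \]
whenever $x$ and $y$ belong to one connected component of a level set of $f$.
\end{theorem}

The constants in \cite[Theorem 1.2]{WZ} are $117$ in general and $49$ for domains in $\mb R^3$, so both assertions of that theorem follow. Throughout, $H$ is the sum of the principal curvatures, with $H=2$ for the unit ball, and $R$ is the scalar curvature. The Ricci curvature is used only in a conformal change, which reduces Theorem \ref{thm:main} to the next statement.

\begin{theorem}\label{thm:psc}
Let $(M^3,g)$ be complete and connected, with $R\geq6$ and with $H_{\partial M}>0$ on its possibly empty boundary. Then $M$ carries a smooth Morse function whose level sets have components of diameter less than $19$.
\end{theorem}

Width bounds of this second kind are known, and our contribution is the proof. Gromov--Lawson \cite[\S10]{GL} treated manifolds with vanishing first Betti number, by filling loops with minimal surfaces. Gromov removed the topological assumption by first cutting along a maximal collection of stable minimal surfaces; see \cite[\S6]{Gro20} and \cite[\S3.10.1]{Gro23}, where orientable manifolds with mean convex boundary are allowed. Chodosh--Li \cite{CL} follow the cutting by a second decomposition along $\mu$-bubbles. Liokumovich--Maximo \cite{LM} and Liokumovich--Wang \cite{LW} also control the area of the level sets, using min-max theory and geometric flows. The proof in \cite{WZ} applies min-max theory on an exhaustion with perturbed metrics. The work closest to ours is the recent preprint \cite{OAI}, on manifolds without boundary under a spectral curvature condition. It cuts along a maximal non-separating family of stable surfaces, then doubles and smooths the pieces and constructs $\mu$-bubbles in the doubles.

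\subsection*{Challenges and ideas}
These proofs have two stages. One family of surfaces simplifies the topology, and a different geometric construction then shows that the pieces are thin. Our observation is that the second construction is unnecessary: a piece that is not thin contains one more surface of the first family.

Stable minimal surfaces have radius at most $D=2\pi/3$ when $R\geq6$ \cite{SY}. Cut $M$ along a maximal family of disjoint, homologically independent, compact stable surfaces, and consider the distance to a point in one of the pieces. If a level set has a long component, we form the loop $\gamma$ of Gromov--Lawson, but we do not fill it. We note instead that a lower level set contains a set $Z$ which links $\gamma$ and stays farther than $D$ from it. A least area surface spanning $Z$ must cross $\gamma$. The component that does so is too small to reach $Z$, so it closes up and can be added to the family. This is a contradiction.

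Thus we need no min-max theory, flows, $\mu$-bubbles, doubling, or compactness theorem for stable surfaces. We never determine the topology of the surfaces or of the pieces, and one-sided surfaces do not occur. Apart from standard analysis and topology, we quote only the Laplacian comparison theorem and the regularity of perimeter minimizers.

Several ingredients come from earlier work. The maximal family goes back to Gromov. Its local finiteness by homological independence, the minimization under one intersection constraint, and the removal of the obstacle formed by earlier cuts all have counterparts in \cite[\S3]{OAI}. Modifying the distance function near the cuts follows \cite[\S4]{WZ}. Conformal changes that exchange mean curvature for scalar curvature are also familiar (see e.g.\ \cite{CS}); we need one with uniform bounds.

\subsection*{Outline}
Section \ref{sec:pre} contains the conformal change and the facts we use about minimal surfaces. In Section \ref{sec:cut} we cut the manifold and estimate the level sets of distance functions on the pieces. Section \ref{sec:bound} assembles the Morse function. The radius estimate of Schoen--Yau is proved, in free boundary form, in Appendix \ref{sec:SY}.

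\section{Preliminaries}\label{sec:pre}

\subsection{A conformal change}
Let $(M,g)$ be as in Theorem \ref{thm:main}, and put $\rho=\dist(\cdot,\partial M)$. The comparison theorem for the distance to the boundary \cite{Kas} says that $\rho\leq2$ and that, for every $r>2$,
\begin{equation}\label{eq:laplace}
\Delta\rho\leq-\frac{2}{r-\rho}
\end{equation}
in the sense of distributions in the interior of $M$.

\begin{lemma}\label{lem:conformal}
There is a smooth metric $\hat g\geq\frac4{25}g$ on $M$ with $\hat R\geq6$ and $\hat H_{\partial M}>0$.
\end{lemma}

\begin{proof}
For $r>2$ let $b_r=\rho(2r-\rho)/6\geq0$. Since $|\nabla\rho|=1$ almost everywhere, \eqref{eq:laplace} gives
\[ \Delta b_r=\frac{r-\rho}{3}\,\Delta\rho-\frac13\leq-1 \]
weakly. Choose compact smooth domains $M_j\subset M$ such that each compact subset of $M$ has a neighborhood in $M$ contained in $M_j$ for all large $j$. Solve $\Delta\tau_j=-1$ in $M_j$ with $\tau_j=0$ on $\partial M_j$. The maximum principle gives $0\leq\tau_j\leq b_r$ for every $r>2$. By interior and boundary Schauder estimates, a subsequence converges to a smooth function $\tau$ on $M$ with
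\[ \Delta\tau=-1,\qquad 0\leq\tau\leq\frac{\rho(4-\rho)}{6}. \]
In particular $\tau\leq\frac23$ on $M$, while $\tau=0$ and $|\nabla\tau|\leq\frac23$ on $\partial M$.

Put $\phi=1+\tau/3$, so that $1\leq\phi\leq\frac{11}9$. The metric $\phi^4g$ has scalar curvature
\[ \phi^{-5}(R\phi-8\Delta\phi)\geq\frac83\Big(\frac9{11}\Big)^5>\frac{24}{25}. \]
With $\eta$ the outward unit normal, its boundary mean curvature is
\[ H_{\partial M}+4\,\partial_\eta\phi\geq1-\frac89>0. \]
Take $\hat g=\frac4{25}\phi^4g$.
\end{proof}

\subsection{Stable free boundary minimal surfaces}
From now until the proof of Theorem \ref{thm:main}, $(M,g)$ is as in Theorem \ref{thm:psc}, and
\[ D:=\frac{2\pi}{3}. \]
Surfaces are smooth and embedded, with $\partial\Sigma=\Sigma\cap\partial M$, possibly empty. A \emph{free boundary minimal surface} is minimal and meets $\partial M$ orthogonally. Stability refers to compactly supported variations, which may slide $\partial\Sigma$ along $\partial M$. The following estimate is due in essence to Schoen--Yau \cite{SY}; see Appendix \ref{sec:SY} for the proof.

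\begin{proposition}\label{prop:radius}
Let $\Sigma\subset M$ be a connected, two-sided, stable free boundary minimal surface, not assumed complete. If some closed intrinsic ball of radius $r>D$ in $\Sigma$ is compact, then $\Sigma$ is compact and has intrinsic diameter at most $D$.
\end{proposition}

\subsection{Minimizing cycles}
Let $Y$ be a Riemannian three-manifold with boundary. A \emph{small ball} is a relatively compact coordinate ball in $Y$, or a coordinate half-ball along $\partial Y$ including its flat face. The total variation $|du|$ of a $BV$ function and the perimeter $P(E)$ of a set are measured in the interior of $Y$. A function or set is \emph{minimizing} in a small ball $B$ if no change on a compact subset of $B$ lowers this quantity. The compact subset may meet $\partial Y$, and competing functions are integer valued. We use two standard facts.

\begin{itemize}
\item[(R)] The boundary of a minimizing set in $B$ is a smooth embedded free boundary minimal surface, and it satisfies the usual lower area bound on small scales. See \cite[\S37]{Sim} for the interior, \cite{Gru} for the free boundary, and \cite{DM15,DM17} for the free boundary with variable coefficients.
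\item[(M)] If two free boundary minimal surfaces share a point, and near it one lies on one side of the other, then they coincide near that point. This is the strong maximum principle, together with Hopf's lemma at points of $\partial Y$.
\end{itemize}

\begin{lemma}\label{lem:regular}
If $u\in BV(B;\mb Z)$ is minimizing, then each set $E_k=\{u\geq k\}$ is minimizing. Moreover, $\spt du$ is a smooth free boundary minimal surface, across which $u$ jumps by a locally constant non-zero integer.
\end{lemma}

\begin{proof}
The coarea formula gives $|du|(B)=\sum_kP(E_k)$. If a competitor $F$ had $P(F)<P(E_k)$, then $u+\mathbf 1_F-\mathbf 1_{E_k}$ would have smaller total variation than $u$. So (R) applies to each $E_k$, and by the area bound only finitely many of their boundaries meet a given compact set. The $E_k$ are nested, so by (M) these boundaries coincide near any common point.
\end{proof}

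A \emph{cycle} in $Y$ is a covector valued measure $\mu$ that locally equals $du$ for an integer valued $BV$ function $u$. It describes a cooriented surface with integer multiplicities and boundary in $\partial Y$, and requires no orientation of $Y$. Its \emph{mass} is $|\mu|(Y)$. The local primitives $u$ are unique up to integer constants. Continuing one around a loop $\gamma$ therefore changes it by an integer, denoted $\mu\cdot\gamma$. This is the algebraic intersection number when $\mu$ is a smooth surface. It is unchanged if we add to $\mu$ the differential of a globally defined integer valued function.

\section{Cutting manifolds along walls}\label{sec:cut}

\subsection{A maximal family of walls}

\begin{definition}
A \emph{wall} is a compact, connected, two-sided, stable free boundary minimal surface $\Sigma\subset M$ that is locally minimizing. The last condition means that every point of $\Sigma$ lies in a small ball which $\Sigma$ divides into two minimizing sets.
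\end{definition}

Walls have diameter at most $D$ by Proposition \ref{prop:radius}. Once a unit normal is chosen, intersection numbers with loops assign to a wall a class in $H^1(M;\mb Q)$. By Zorn's lemma there is a maximal family $\mc W$, possibly empty, of pairwise disjoint walls with linearly independent classes. We fix such a family.

\begin{lemma}\label{lem:finite}
The family $\mc W$ is locally finite.
\end{lemma}

\begin{proof}
The walls meeting a compact set lie in its closed $D$-neighborhood, which is compact. Hence they lie in the interior, relative to $M$, of a finite subcomplex $K$ of a triangulation. Their classes come from the finite dimensional space $H^1(M,\overline{M\setminus K};\mb Q)$, and they are linearly independent.
\end{proof}

Let $N$ be a component of the complement of the walls in $\mc W$, and let $X$ be its completion for the intrinsic distance. The set $T=X\setminus N$ is a locally finite disjoint union of copies of walls, which we call \emph{sides}. Each side has diameter at most $D$ in $X$. Closed bounded subsets of $X$ are compact, since $X$ is a complete, locally compact length space. Along each side, attach to $X$ a thin open collar copied from the part of $M$ just beyond that wall. The result is a manifold $X^+$ with smooth boundary, locally isometric to $M$, which contains $X$ as a closed subset. In the rest of this section, distances are measured in $X$.

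\subsection{Distant sets do not link}
The next proposition contains the only area minimization in the paper.

\begin{proposition}\label{prop:unlink}
Let $\gamma$ be a loop in $N$, and let $Z\subset X$ be a compact set, possibly empty, with $\dist(Z,\gamma)>D$. Then no cycle $\mu$ in $X^+\setminus Z$ satisfies
\begin{equation}\label{eq:admissible}
\mu\text{ has finite mass},\qquad \spt\mu\subset X,\qquad \mu\cdot\gamma=1.
\end{equation}
\end{proposition}

\begin{proof}
Assuming that such cycles exist, we construct a wall that can be added to $\mc W$.

\medskip
\noindent\textbf{Step I:} \emph{Some cycle $\mu$ has least mass subject to \eqref{eq:admissible}.}

\medskip
Take a minimizing sequence, and cover $X^+\setminus Z$ by countably many small balls. On each ball choose primitives with median $0$. By the Poincar\'e inequality and $BV$ compactness, along a diagonal subsequence these converge in $L^1$ to integer valued functions. The integers by which they differ on a component of an overlap are eventually constant. So the limits define a cycle $\mu$ with $\mu\cdot\gamma=1$. It vanishes off $X$, and mass is lower semicontinuous.

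\medskip
\noindent\textbf{Step II:} \emph{Near each point of $X^+\setminus Z$, the primitives of $\mu$ are minimizing.}

\medskip
Away from $T$ this is immediate. At a point of $T\setminus Z$, take a small ball $B\subset X^+\setminus Z$ such that $B\cap N$ is minimizing in $B$ and $B\setminus X$ is connected. This is possible because walls are locally minimizing. Write $\mu=du$ on $B$, with $u=0$ on $B\setminus X$. Let $v\in BV(B;\mb Z)$ agree with $u$ outside a compact subset of $B$.

Let $E$ be any of the sets $\{v\geq k\}$ and $\{v\leq-k\}$ with $k\geq1$. Up to a null set, $E\setminus N$ lies in that compact subset. Hence, with perimeters taken in $B$, we have $P(E\cup N)\geq P(N)$, and submodularity of perimeter gives
\[ P(E\cap N)\leq P(E)+P(N)-P(E\cup N)\leq P(E). \]
Summing over these sets yields $|d(v\mathbf 1_N)|(B)\leq|dv|(B)$. The cycle $\mu+d(v\mathbf 1_N-u)$ satisfies \eqref{eq:admissible}, so
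\[ |du|(B)\leq|d(v\mathbf 1_N)|(B)\leq|dv|(B). \]

\medskip
\noindent\textbf{Step III:} \emph{Some component of $\spt\mu$ is a wall in $N$ that has non-zero intersection number with $\gamma$.}

\medskip
By Lemma \ref{lem:regular}, $\spt\mu$ is a smooth, locally minimizing free boundary minimal surface, closed in $X\setminus Z$. It is two-sided, being cooriented by the direction in which the primitives increase. Each component has constant multiplicity, and only finitely many components meet $\gamma$. Since $\mu\cdot\gamma=1$, some component $\Sigma$ has $\Sigma\cdot\gamma\neq0$. Choose $z\in\Sigma\cap\gamma$.

As $\Sigma\subset X$, fact (M) shows that $\Sigma\cap T$ is open and closed in $\Sigma$. Since $z\notin T$, it follows that $\Sigma\subset N$. A compactly supported variation of $\Sigma$ is then induced by an isotopy supported away from $T$, $Z$ and the other components. Such an isotopy preserves \eqref{eq:admissible}, so $\Sigma$ is stable.

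Choose $r$ with $D<r<\dist(Z,\gamma)$. The closed $r$-ball of $X$ about $z$ is compact and misses $Z$, and $\Sigma$ is closed in $X\setminus Z$. Hence the closed intrinsic $r$-ball of $\Sigma$ about $z$ is compact. By Proposition \ref{prop:radius}, $\Sigma$ is compact, so it is a wall.

\medskip
The members of $\mc W$ miss both $\Sigma$ and $\gamma$, while $\Sigma\cdot\gamma\neq0$. Thus the class of $\Sigma$ is independent of theirs, contrary to the maximality of $\mc W$.
\end{proof}

\subsection{Level sets of distance functions}
Fix $p\in N$, and let $\dd=\dist(p,\cdot)$ on $X$.

\begin{proposition}\label{prop:level}
Let $t\in\mb R$ and $\delta\geq0$. Suppose that $x,y\in N$ satisfy $\dd(x),\dd(y)\leq t+\delta$ and are joined by a path $\sigma\subset N$ on which $\dd\geq t$. Then
\[ \dist(x,y)\leq7D+2\delta. \]
\end{proposition}

\begin{proof}
Otherwise there is an $\alpha>0$ such that
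\begin{equation}\label{eq:far}
\dist(x,y)>2r+D,\qquad\text{where } r:=3D+\delta+2\alpha.
\end{equation}
Since $\dist(x,y)\leq2t+2\delta$, this forces $t>D+\alpha$. Join $p$ to $x$ and to $y$ by paths $\gamma_x,\gamma_y\subset N$ of length at most $t+\delta+\alpha$. Let $\gamma$ be the loop $\gamma_x\sigma\gamma_y^{-1}$.

The function $\dd\mathbf 1_N$ is locally $BV$ on $X^+$. By the coarea formula we can choose $s\in(t-D-\alpha,\,t-D)$ so that $E=\{q\in N:\dd(q)>s\}$ has locally finite perimeter in $X^+$. Let $B_x,B_y\subset X$ be the open $r$-balls about $x$ and $y$, and define the compact sets
\[ L=\dd^{-1}(s),\qquad Z=L\setminus(B_x\cup B_y). \]

We first check that $\dist(Z,\gamma)>D$. We have $\dist(L,\sigma)\geq t-s>D$. If $q\in L$ is within $D$ of a point $a\in\gamma_x$, then $\dd(a)\geq s-D>t-2D-\alpha$, and therefore
\[ \dist(q,x)\leq D+\dist(a,x)\leq D+(t+\delta+\alpha)-\dd(a)<r. \]
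So $q\in B_x$. Likewise, every point of $L$ within $D$ of $\gamma_y$ lies in $B_y$. This proves the claim, and it also shows that
\begin{equation}\label{eq:crossing}
\gamma_x\cap L\subset B_x,\qquad \sigma\cap L=\emptyset,\qquad \gamma_y\cap L\subset B_y.
\end{equation}

Next we construct a cycle. The measure $d\mathbf 1_E$ is supported in $L\cup T$. Let $T_x$ be the union of the sides that meet $B_x$. Then $(L\cup T)\setminus Z$ is the union of
\[ Q=(L\cap B_x)\cup(T_x\setminus Z)\qquad\text{and}\qquad Q'=(L\cap B_y)\cup\big(T\setminus(T_x\cup Z)\big). \]
By \eqref{eq:far}, the balls $B_x$ and $B_y$ have disjoint closures, and no side meets both. Hence $Q$ and $Q'$ are disjoint and closed in $X^+\setminus Z$.

Let $\mu$ be the restriction of $d\mathbf 1_E$ to $Q$. Near each point of $X^+\setminus Z$ it equals either $d\mathbf 1_E$ or $0$, so it is a cycle there. It is supported in $X$, and it has finite mass because $Q$ is bounded. The loop $\gamma$ misses $T$. So \eqref{eq:crossing} shows that $\mu=d\mathbf 1_E$ near $\gamma_x$, and that $\mu=0$ near $\sigma\cup\gamma_y$. Consequently
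\[ \mu\cdot\gamma=\mathbf 1_E(x)-\mathbf 1_E(p)=1, \]
which contradicts Proposition \ref{prop:unlink}.
\end{proof}

\section{The Morse function and the Uryson 1-width}\label{sec:bound}

\begin{proof}[Proof of Theorem \ref{thm:psc}]
Put $\epsilon=1/50$. By Lemma \ref{lem:finite}, the walls in $\mc W$ have a locally finite family of disjoint open neighborhoods $U_i$ with $\diam_MU_i\leq D+\epsilon$. Let $\chi:M\to[0,1]$ be a continuous function that vanishes near the walls and equals $1$ outside $\bigcup_iU_i$. Choose a base point in each component of the complement of the walls, and let $\dd$ be the intrinsic distance to it in that component. Then
\[ h=\chi\cdot(1+\dd), \]
extended by zero on the walls, is continuous on $M$. We claim that for every $t\in\mb R$, every component $V$ of the open set $\{|h-t|<\epsilon\}$ satisfies
\begin{equation}\label{eq:thick}
\diam_MV\leq9D+6\epsilon=6\pi+\tfrac3{25}<19.
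\end{equation}

This is clear if $V$ lies in one $U_i$, so assume that it does not. Being connected, $V$ then meets the frontier of each $U_i$ that it meets. Thus every point of $V$ is within $D+\epsilon$ of the set $V'=V\setminus\bigcup_iU_i$.

On $V'$ we have $h=1+\dd\geq1$. Hence $t>1-\epsilon$, and $h>0$ on $V$. It follows that $V$ avoids the walls and lies in one component $N$ of their complement. Moreover,
\[ \dd\geq h-1>t-1-\epsilon\ \text{ on }V,\qquad \dd=h-1<t-1+\epsilon\ \text{ on }V'. \]
Since $V$ is path connected and $\dist_M\leq\dist_X$ on $N$, Proposition \ref{prop:level} with $\delta=2\epsilon$ gives $\diam_MV'\leq7D+4\epsilon$. Adding $2(D+\epsilon)$ proves \eqref{eq:thick}.

By smoothing and the density of Morse functions \cite[Chapters 2 and 6]{Hir}, there is a smooth Morse function $f$ with $|f-h|<\epsilon$ on $M$. By transversality we may also arrange that $f$ has no critical points on $\partial M$ and that $f|_{\partial M}$ is Morse. Every component of $f^{-1}(t)$ lies in a component of $\{|h-t|<\epsilon\}$, so \eqref{eq:thick} applies to it.
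\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The metric $\hat g$ of Lemma \ref{lem:conformal} satisfies $\dist_g\leq\frac52\dist_{\hat g}$, and in particular it is complete. Apply Theorem \ref{thm:psc} to $\hat g$. The level sets of the resulting Morse function have components of $g$-diameter less than $\frac52\cdot19<48$.
\end{proof}

The same constants bound the Uryson $1$-width. Indeed, the sets $V$ in \eqref{eq:thick} with $t\in\epsilon\mb Z$ form an open cover of multiplicity at most two. A subordinate partition of unity maps $M$ to the nerve of this cover, which is a graph, and each fiber lies in one of the sets $V$.

\appendix

\section{Schoen--Yau's radius estimate}\label{sec:SY}

\begin{proof}[Proof of Proposition \ref{prop:radius}]
Let $z$ be the center of the given ball. It suffices to show that all of $\Sigma$ lies within intrinsic distance $D$ of $z$. For then $\Sigma$ is compact, and the same argument applies at each of its points.

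Write $\nu$, $A$ and $K$ for the unit normal, second fundamental form and Gauss curvature of $\Sigma$. Write $\eta$ for its outward conormal, and $\II$ for the second fundamental form of $\partial M$. Stability means that
\[ \int_\Sigma\Big(|\nabla\varphi|^2-\big(\Ric(\nu,\nu)+|A|^2\big)\varphi^2\Big)-\int_{\partial\Sigma}\II(\nu,\nu)\varphi^2\geq0 \]
for compactly supported $\varphi$. Let $\Omega\subset\Sigma$ be the open $r$-ball about $z$, which is connected and relatively compact. Take a first eigenfunction $u$ of this form on the $H^1$-closure of $C_c^\infty(\Omega)$; no vanishing is imposed on $\Omega\cap\partial\Sigma$. We may take $u$ to be smooth and positive on $\Omega$, up to $\partial\Sigma$, and it satisfies
\[ -\Delta u\geq\big(\Ric(\nu,\nu)+|A|^2\big)u,\qquad \partial_\eta u=\II(\nu,\nu)u\ \text{ on }\Omega\cap\partial\Sigma. \]
The Gauss equation gives $\Ric(\nu,\nu)+|A|^2=\frac12R+\frac12|A|^2-K\geq3-K$. Hence the curvature $\tilde K$ of the metric $\tilde g=u^2g|_\Omega$ satisfies
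\begin{equation}\label{eq:K}
u^2\tilde K=K-\Delta\log u\geq3+|\nabla\log u|^2.
\end{equation}
If $e$ is a unit tangent to $\partial\Sigma$, the geodesic curvature of $\partial\Sigma$ in $\tilde g$ is
\[ u^{-1}\big(\II(e,e)+\partial_\eta\log u\big)=u^{-1}H_{\partial M}>0. \]

Suppose that some point of $\Sigma$ is at distance $r_0\in(D,r)$ from $z$. Within the closed $r_0$-ball, take a curve of least $\tilde g$-length from $z$ to the set of points at distance $r_0$. Since $\partial\Sigma$ is strictly convex for $\tilde g$, the interior of this curve avoids $\partial\Sigma$ and is a $\tilde g$-geodesic. Parametrize it by $g$-arclength $s\in[0,\ell]$, where $\ell\geq r_0$, and put $w=u'/u$. The second variation of $\tilde g$-length and \eqref{eq:K} give
\[ 0\leq\int_0^\ell u^{-1}\big((\varphi')^2-(3+w^2)\varphi^2\big)\,ds \]
for all $\varphi\in C_c^\infty(0,\ell)$. Substituting $\varphi=u^{1/2}\psi$, we obtain
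\[ 3\int_0^\ell\psi^2\,ds\leq\int_0^\ell\Big((\psi')^2+w\psi\psi'-\frac34w^2\psi^2\Big)\,ds\leq\frac43\int_0^\ell(\psi')^2\,ds. \]
By approximation we may take $\psi=\sin(\pi s/\ell)$. This yields $\ell\leq2\pi/3=D<r_0$, a contradiction. As $\Sigma$ is connected, all of its points lie within $D$ of $z$.
\end{proof}

\end{document}
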